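\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\C{\mathcal{C}}
\newcommand\G{\mathcal{G}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\begin{frontmatter}

\title{Finite index bases in specular sets beyond bifix codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Finite Index Basis Theorem for specular sets from bifix codes to finite sets of words which need not be codes.
For this we define a degree of a finite set of words, which agrees with the usual one for maximal bifix codes.
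In a specular set on $k$ letters, a symmetric set of degree $d\ge1$ has at least $d(k-2)+2$ elements, with equality if and only if it is a monoidal basis of a subgroup of index $d$.
The theorems on return words are the cases of degree $1$ and $2$.
We also show that the statement becomes false, even for codes, if the degree is replaced by the number of disjoint factorizations.
\end{abstract}

\begin{keyword}
Specular sets; Tree sets; Codes; Degree; Return words; Subgroups of finite index.
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

A line of work which began with~\cite{Sturm} shows that certain sets of words of linear complexity contain many bases of groups.
For a recurrent specular set $S$, Berth\'e, De Felice, Delecroix, Dolce, Leroy, Perrin, Reutenauer and Rindone~\cite{Spec} exhibit three families of them.
The finite symmetric $S$-maximal bifix codes of $S$-degree $d$ are monoidal bases of subgroups of index $d$ (Finite Index Basis Theorem).
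The right return words to a word form a basis of the even subgroup (First Return Theorem).
The mixed return words to a word which does not overlap its inverse form a monoidal basis of the whole group.
Here we prove a theorem on arbitrary finite symmetric subsets of $S$, of which these are three special cases.

Let $X\subset S$ be a finite set of nonempty words, and let $\omega$ be a biinfinite word with all its factors in $S$.
Join two positions of $\omega$ by an undirected edge when the factor between them belongs to $X$.
We say that $X$ has \emph{degree $d$ in $S$} if, for every $\omega$, this graph has exactly $d$ connected components which are unbounded in both directions.
When $S$ is a recurrent specular set, every finite set $X$ has a degree.

Our main result is Theorem~\ref{thm:main}.
It states that if $S$ is specular on the alphabet $A$ and $X$ is symmetric of degree $d\ge1$, then
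\begin{equation}\label{eq:intro}
\Card(X)\ge d(\Card(A)-2)+2,
\end{equation}
with equality if and only if $X$ is a monoidal basis of a subgroup of index $d$.
The set $X$ need not be a code and $S$ need not be recurrent.
Inequality~\eqref{eq:intro} is stronger than what Schreier's Formula gives, since the index of $\langle X\rangle$ divides $d$ and may be smaller.
The corresponding statement for tree sets of characteristic $1$ follows (Corollary~\ref{cor:tree}).

For bifix codes, the Finite Index Basis Theorem was proved for Sturmian sets in~\cite{Sturm} and for uniformly recurrent tree sets in~\cite{FIB}.
Later work has weakened the hypotheses under which return words generate the free group~\cite{GO}, established the converse of the Return Theorem~\cite{GGLS}, and studied maximal bifix codes with profinite methods~\cite{ACKP,ACG}.
The closest results that we know outside bifix codes concern prefix codes.
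Perrin and Rindone~\cite{PR} bound the degrees of the nonspecial syntactic groups of a prefix code by its cardinality, and Perrin~\cite{Perrin} proves an inequality between the cardinality of a prefix code contained in a minimal set and its degree in this set.
We claim no novelty for the inequality in the case of prefix codes.

Two points about the hypotheses deserve mention.

The first is the choice of the degree.
The theory of codes counts disjoint factorizations (see~\cite{BPR}, and~\cite{PRyz} for the degree of a general finite set).
For prefix and suffix codes this gives our degree, and one would like the theorem to hold with the classical count for all codes.
We prove that it does not: both the inequality and its equality case fail (Theorem~\ref{thm:counter}).

The second is the condition $d\ge1$.
It replaces maximality.
For bifix codes it holds as soon as $X$ is a basis of a subgroup of finite index (Corollary~\ref{cor:bifix}).
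In general there are bases of degree $0$ (Example~\ref{ex:fibo}), and our theorem does not describe them.

The plan is the following.
Section~\ref{sec:prelim} collects the facts needed on tree sets and specular sets.
Section~\ref{sec:degree} defines the degree of labeled graphs and of sets of words.
In Section~\ref{sec:rank}, we bound from below the rank of a labeled graph of given degree (Theorem~\ref{thm:rank}).
In Section~\ref{sec:main}, we deduce the main theorem and apply it to bifix codes, symmetric or not, and to return words.
Section~\ref{sec:counter} contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation, which follows~\cite{Spec}, and restates the tree condition in the form that we will use.

\subsection{Tree sets}

Let $A$ be a finite alphabet and let $S\subset A^*$ be a factorial and biextendable set containing $A$.
The \emph{extension graph} $\E(w)$ of $w\in S$ is the bipartite graph whose left vertices are the letters $a$ with $aw\in S$, whose right vertices are the letters $b$ with $wb\in S$, and whose edges are the pairs $(a,b)$ with $awb\in S$.
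The set $S$ is a \emph{tree set} if $\E(w)$ is a tree for $w\ne\varepsilon$ and $\E(\varepsilon)$ is a forest.
Its \emph{characteristic} is the number of components of $\E(\varepsilon)$.
A recurrent tree set is uniformly recurrent~\cite{DP}.

We call \emph{types} the components of $\E(\varepsilon)$.
For a nonempty word $x\in S$, let $s(x)$ be the type containing the first letter of $x$ as a right vertex, and $t(x)$ the type containing its last letter as a left vertex.
If $xy\in S$, then $t(x)=s(y)$.

Let $\Omega$ be the compact set of words $\omega\in A^{\Z}$ with all factors in $S$, and let $T$ be the shift on $\Omega$.
Every word of $S$ occurs in some element of $\Omega$.
We write $\omega[i,j)=\omega_i\cdots\omega_{j-1}$.
The \emph{position} $i$ lies between $\omega_{i-1}$ and $\omega_i$, and its type is $t(\omega_{i-1})=s(\omega_i)$.

\subsection{Past and future}

A function on $\Omega$ is \emph{local} if it depends on finitely many letters.
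It is a \emph{past function} if it depends only on $\omega[-n,0)$ for some $n$, and a \emph{future function} if it depends only on $\omega[0,n)$ for some $n$.

The next statement rests on the generalized extension graphs of~\cite{Acyclic}.
See also~\cite{BCE} for the link between components of extension graphs and coboundaries.

\begin{proposition}\label{prop:split}
Let $S$ be a tree set.
\begin{enumerate}
\item[\rm(i)] A local function $h$ from $\Omega$ into a group is a product $h_-h_+$ of a past function and a future function.
\item[\rm(ii)] A function which is both a past function and a future function depends only on the type of the position $0$.
\item[\rm(iii)] Let $a\in A$. A function on $\{\omega\in\Omega\mid\omega_0=a\}$ which depends only on $\omega[-n,1)$, and also depends only on $\omega[0,n+1)$, is constant.
\end{enumerate}
\end{proposition}
\begin{proof}
Define $\E_{m,l}(w)$ like $\E(w)$, with left extensions of length $m\ge1$ and right extensions of length $l\ge1$.
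We claim that it is a forest and that its natural map onto $\E(w)$ is bijective on components.

One obtains $\E_{m+1,l}(w)$ from $\E_{m,l}(w)$ by replacing each left vertex $u$, together with its edges, by the graph $\E_{1,l}(uw)$, whose right vertices are the neighbors of $u$.
If the inserted graphs are trees, this creates no cycle and preserves the components.
The symmetric operation passes from $\E_{1,l}(w)$ to $\E_{1,l+1}(w)$ by inserting the trees $\E(wv)$.
The claim follows for $m=1$ by induction on $l$, and then in general by induction on $m$.

For large $n$, a local function $h$ is a labeling of the edges of the forest $\E_{n,n}(\varepsilon)$.
Choose a value at one vertex of each tree, and propagate it using the equation $h(u,v)=h_-(u)h_+(v)$.
This proves (i).
In (ii) and (iii), the function takes the same value on adjacent edges of $\E_{n,n}(\varepsilon)$ and of $\E_{n,n}(a)$ respectively, so it is constant on each component.
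\end{proof}

\subsection{Specular sets}

Let $a\mapsto a^{-1}$ be an involution of $A$, which may have fixed points.
The \emph{specular group} $G$ is generated by $A$ subject to the relations $aa^{-1}=1$.
Its elements are identified with the reduced words.
A subset of $G$ is \emph{symmetric} if it is closed under inversion.
A symmetric set $X$ is \emph{free}, or is a \emph{monoidal basis} of $\langle X\rangle$, if no nonempty product $x_1\cdots x_m$ of elements of $X$ with all $x_ix_{i+1}\ne1$ is equal to $1$.

A \emph{specular set} is a symmetric set of reduced words which is a tree set of characteristic $2$.
We denote its types by $0$ and $1$, and we set $k=\Card(A)$.
Note that $k\ge2$.
We use the following results of~\cite{Spec}, in which $S$ is specular.
\begin{enumerate}
\item[(S1)] One has $s(x^{-1})=1-t(x)$ for every nonempty $x\in S$ (Proposition~4.3).
\item[(S2)] The monoidal bases of a subgroup $H$ of index $n$ in $G$ have $n(k-2)+2$ elements. Any symmetric generating set of $H$ with this number of elements is a monoidal basis (Theorem~3.3, Formula~(3.2) and Proposition~3.10).
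\item[(S3)] A finite symmetric bifix code $X\subset S$ is free, and $\langle X\rangle\cap S=X^*\cap S$ (Theorems~7.1 and~7.8).
\item[(S4)] If $S$ is recurrent, a nonempty word $w\in S$ has $k-1$ right return words. If $w\ne w^{-1}$, there are $k$ complete return words to $\{w,w^{-1}\}$ (Theorems~6.6 and~6.9).
\end{enumerate}
A \emph{complete return word} to a set of words of equal length is a word of $S$ which has exactly two occurrences of words of this set, one as a prefix and one as a suffix.
A \emph{right return word} to $w$ is a word $v$ such that $wv$ is a complete return word to $\{w\}$.

A letter $a$ is \emph{odd} if $s(a)\ne t(a)$.
By (S1), $a$ and $a^{-1}$ have the same parity.
Thus $G$ acts on $\{0,1\}$, the odd letters exchanging the two types, and $s(x)\cdot x=t(x)$ for nonempty $x\in S$.
The kernel of this action is the \emph{even subgroup}.
It has index $2$ when $S$ is recurrent.

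\section{Degree}\label{sec:degree}

In this section $S$ is a tree set.
We define the degree for labeled graphs, show that it can be read on finite words, and then turn to sets of words.

\subsection{Labeled graphs}

A \emph{labeled graph} $\Gamma$ is a finite directed graph whose edges are labeled by letters.
For $\omega\in\Omega$, let $\Gamma(\omega)$ be the following undirected graph.
Its vertices are the pairs $(p,i)$, where $p$ is a vertex of $\Gamma$ and $i\in\Z$ is the \emph{level}.
Each edge $p\to q$ of $\Gamma$ labeled $\omega_i$ gives an edge between $(p,i)$ and $(q,i+1)$.

A component of $\Gamma(\omega)$ is \emph{two-sided} if its levels are unbounded in both directions.
We say that $\Gamma$ has \emph{degree $d$ in $S$} if $\Gamma(\omega)$ has exactly $d$ two-sided components for every $\omega\in\Omega$.

For an interval $I$, let $\Gamma(\omega,I)$ be the subgraph induced by the levels in $I$.
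A \emph{crossing component} of $I=[i,j]$ is a component of $\Gamma(\omega,I)$ which meets the levels $i$ and $j$.
These components depend only on $\omega[i,j)$.
We will often use the following observation: any path in $\Gamma(\omega)$ from level $i$ to level $j$ has a subpath which joins these levels inside $[i,j]$.

\begin{proposition}\label{prop:local}
If $S$ is recurrent, every labeled graph has a degree.
For any $S$, if $\Gamma$ has degree $d$, there is an integer $N\ge1$ such that the following hold for all $\omega\in\Omega$.
\begin{enumerate}
\item[\rm(a)] A finite interval of length at least $N$ has exactly $d$ crossing components, one in each two-sided component. All the other components of $\Gamma(\omega)$ are finite.
\item[\rm(b)] If $I\subset I'$ are finite intervals of length at least $N$, inclusion is a bijection from the crossing components of $I$ to those of $I'$.
\item[\rm(c)] A vertex of level $i$ lies in a two-sided component if and only if it lies in a crossing component of $[i-N,i+N]$.
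\end{enumerate}
\end{proposition}
\begin{proof}
If $I\subset I'$, each crossing component of $I'$ contains one of $I$, and so does each two-sided component.
In particular, the number of crossing components does not increase when the interval grows.

Fix $\omega$, and let $I$ be an interval for which this number takes its minimal value $D$.
For every $I'\supset I$, inclusion is a bijection between the crossing components of $I$ and those of $I'$.
Taking unions over $I'$, we obtain $D$ distinct two-sided components.
There are no others, since each one contains a crossing component of $I$.
Thus the number of two-sided components is $D$.
If $S$ is recurrent, it is uniformly recurrent, so all $\omega$ have the same factors and the same value of $D$.

Assume now that $\Gamma$ has degree $d$.
The sets of those $\omega$ for which $[-n,n]$ has $d$ crossing components are open, increase with $n$, and cover $\Omega$.
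By compactness one of them is $\Omega$, and we take $N=2n$.
This gives (b) and the first part of (a).
A component meeting two levels at distance $N$ contains a crossing component of an interval of length $N$, hence is two-sided.
This completes (a).

Finally, let $v$ be a vertex of level $i$ in a two-sided component.
Its component in $\Gamma(\omega,[i-N,i+N])$ reaches one of the two extreme levels.
So it contains a crossing component of $[i-N,i]$ or of $[i,i+N]$, and by (b) it is crossing.
The converse follows from (a).
\end{proof}

\subsection{Sets of words}

Let $X\subset S$ be a finite set of nonempty words.
For $\omega\in\Omega$, let $\G_X(\omega)$ be the undirected graph on $\Z$ with an edge between $i<j$ when $\omega[i,j)\in X$.
As in the introduction, $X$ has \emph{degree $d$ in $S$} if each $\G_X(\omega)$ has exactly $d$ two-sided components, that is, components unbounded in both directions.

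We use a version $\Gamma_X$ of the flower automaton of $X$ (see~\cite{BPR}).
It has one \emph{base vertex} for each type.
For each $x\in X$ it has a \emph{petal}, which is a path labeled $x$ from $s(x)$ to $t(x)$ with new inner vertices.

In $\Gamma_X(\omega)$, a base vertex whose type is not that of its level is isolated.
The rest of the graph consists of a subdivision of $\G_X(\omega)$ and of incomplete petals, each attached by at most one end.
Hence the two-sided components of $\Gamma_X(\omega)$ and of $\G_X(\omega)$ correspond to each other, and $X$ has degree $d$ if and only if $\Gamma_X$ does.
In particular, every finite set has a degree when $S$ is recurrent.

A \emph{factorization} of $\omega$ over $X$ is an increasing sequence $(i_n)_{n\in\Z}$ of positions such that all $\omega[i_n,i_{n+1})$ are in $X$.
Two factorizations are \emph{disjoint} if they have no position in common.

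\begin{proposition}\label{prop:prefix}
If $X$ is a prefix code or a suffix code, the number of two-sided components of $\G_X(\omega)$ is the maximal number of pairwise disjoint factorizations of $\omega$ over $X$.
\end{proposition}
\begin{proof}
Let $X$ be a prefix code.
At most one edge leaves each position to the right.
Therefore two positions are in the same component if and only if the rightward paths starting from them meet.
So disjoint factorizations lie in distinct two-sided components.
In a two-sided component, the rightward paths never stop, and they start arbitrarily far to the left.
Since edges have bounded length, K\"onig's Lemma gives a factorization in this component.
The case of a suffix code is symmetric.
\end{proof}

\begin{example}\label{ex:bifix}
Let $S$ be recurrent and let $X$ be a finite $S$-maximal bifix code.
Every long word of $S$ has a prefix and a suffix in $X$ \cite[Theorem~4.2.2]{Sturm}.
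Thus $\G_X(\omega)$ is a disjoint union of factorizations.
They are in bijection with the parses of any long factor of $\omega$, so the degree of $X$ is its $S$-degree in the sense of~\cite{Sturm,Spec}.
\end{example}

\begin{example}\label{ex:fibo}
Let $S$ be the Fibonacci set on $\{a,b\}$.

For $X=\{a,aba\}$, the graph $\G_X(\omega)$ is connected, because every $b$ lies between two letters $a$.
Thus $X$ has degree $1$, although the factor $bab$ prevents any factorization.

For $X=\{b,ab\}$, no edge passes over the first letter of an occurrence of $aa$.
This set has degree $0$, although it is a basis of the free group.
\end{example}

\section{The Rank Theorem}\label{sec:rank}

In this section $S$ is a tree set and $\Gamma$ is a labeled graph of degree $d\ge1$, with $N$ as in Proposition~\ref{prop:local}.
We show that the letters act by permutations on the two-sided components, and we compare $\Gamma$ with the graph of this action.

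\subsection{Numberings}

Permutations act on the right.
A \emph{numbering} of $\Gamma$ consists of a set $J$ with $d$ elements, of permutations $\pi_a$ of $J$ for $a\in A$, and, for each $\omega\in\Omega$, of a bijection $j\mapsto\kappa(\omega,j)$ from $J$ onto the set of two-sided components of $\Gamma(\omega)$.
We require two conditions.
\begin{enumerate}
\item[(N1)] The set of vertices of level $0$ in $\kappa(\omega,j)$ is a local function of $\omega$.
\item[(N2)] Lowering all levels by one maps $\kappa(\omega,j)$ onto $\kappa(T\omega,j\pi_{\omega_0})$.
\end{enumerate}

\begin{proposition}\label{prop:numbering}
The graph $\Gamma$ has a numbering.
\end{proposition}
\begin{proof}
For each word of $S$ of length $N$, index its crossing components by $J$ in any way.
Applied to the intervals $[-N,0]$ and $[0,N]$, this gives two bijections $\kappa_-(\omega,\cdot)$ and $\kappa_+(\omega,\cdot)$ from $J$ onto the two-sided components.
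Define a permutation $h(\omega)$ by $\kappa_-(\omega,j)=\kappa_+(\omega,jh(\omega))$.
By Proposition~\ref{prop:local}(b), it depends only on $\omega[-N,N)$.
Write $h=h_-h_+$ as in Proposition~\ref{prop:split}(i), and set
\[
\kappa(\omega,j)=\kappa_-(\omega,jh_-(\omega)^{-1})=\kappa_+(\omega,jh_+(\omega)).
\]
The crossing component of $[-N,0]$ contained in $\kappa(\omega,j)$ is then a past function of $\omega$, and that of $[0,N]$ is a future function.
Condition (N1) follows from Proposition~\ref{prop:local}(c).

Let $\pi(\omega)$ be the permutation such that lowering the levels maps $\kappa(\omega,j)$ onto $\kappa(T\omega,j\pi(\omega))$.
It can be found by matching the crossing components of $[-N,0]$ and $[1-N,1]$ inside $[-N,1]$.
So it depends only on $\omega[-n,1)$ for some $n$.
It can also be found by matching those of $[0,N]$ and $[1,N+1]$ inside $[0,N+1]$, so it depends only on $\omega[0,n+1)$ for some $n$.
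By Proposition~\ref{prop:split}(iii), it depends only on $\omega_0$.
\end{proof}

The \emph{covering graph} $\C$ of a numbering has as vertices the pairs formed of a type and an element of $J$.
For each $(a,j)\in A\times J$, it has an edge labeled $a$ from $(s(a),j)$ to $(t(a),j\pi_a)$.

\subsection{Comparing the ranks}

The \emph{rank} of a finite graph is its number of edges, minus its number of vertices, plus its number of connected components.
A function from the edges into $\Q$ is a \emph{coboundary} if its value on each edge $p\to q$ is $\gamma(q)-\gamma(p)$, for some function $\gamma$ on the vertices.
The rank is the dimension of the space of functions on the edges modulo coboundaries.

\begin{theorem}[Rank Theorem]\label{thm:rank}
Let $S$ be a tree set, let $\Gamma$ be a labeled graph of positive degree in $S$, and let $\C$ be the covering graph of a numbering of $\Gamma$.
Then $\rk(\Gamma)\ge\rk(\C)$.
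\end{theorem}
\begin{proof}
A \emph{potential} is a function $u(\omega,p)\in\Q$, where $p$ is a vertex of $\Gamma$, which is local in $\omega$.
In the whole proof, $e\colon p\to q$ denotes an edge of $\Gamma$ labeled $\omega_0$, and we set
\[
\delta u(\omega,e)=u(T\omega,q)-u(\omega,p).
\]
Let $f\colon A\times J\to\Q$ be a function on the edges of $\C$.
Set $\varphi_f(\omega,e)=f(\omega_0,j)$ if $(p,0)\in\kappa(\omega,j)$, and $\varphi_f(\omega,e)=0$ if $(p,0)$ is in a finite component.
We say that a function $g$ on the edges of $\Gamma$ \emph{realizes} $f$ if there is a potential $u$ such that
\[
g(e)=\varphi_f(\omega,e)+\delta u(\omega,e)\quad\text{for all $\omega$ and $e$.}
\]
This relation is linear in the pair $(f,g)$.
We prove that every $f$ is realized, and that $f$ is a coboundary if it is realized by a coboundary.
Functions realizing a basis of the $f$ modulo coboundaries are then independent modulo coboundaries, which gives the theorem.

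For $\kappa=\kappa(\omega,j)$, let $j_i\in J$ be such that lowering the levels by $i$ maps $\kappa$ onto $\kappa(T^i\omega,j_i)$.
Thus $j_0=j$ and $j_{i+1}=j_i\pi_{\omega_i}$.
Define $F_\kappa\colon\Z\to\Q$ by
\[
F_\kappa(0)=0,\qquad F_\kappa(i+1)-F_\kappa(i)=f(\omega_i,j_i).
\]

\medskip\noindent\emph{Step 1: every $f$ is realized.}
Let $v$ be a vertex of level $i$ in a two-sided component.
Let $\tau_-(v)$ be the least $m\ge i$ such that the component of $v$ in $\Gamma(\omega,(-\infty,m])$ is infinite.
By Proposition~\ref{prop:local}(b), this component is infinite if and only if $v$ is joined to the level $i-N$ inside $[i-N,m]$.
By Proposition~\ref{prop:local}(c), $\tau_-(v)$ exists and is at most $i+N$.
So it is determined by $\omega[i-N,i+N)$.
Symmetrically, let $\tau_+(v)$ be the greatest $m\le i$ such that the component of $v$ in $\Gamma(\omega,[m,\infty))$ is infinite.

Define two potentials by $u_\pm(\omega,p)=F_\kappa(\tau_\pm(p,0))$ if $(p,0)$ lies in the two-sided component $\kappa$, and by $u_\pm(\omega,p)=0$ otherwise.
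Set
\[
\alpha=\varphi_f+\delta u_-,\qquad\beta=\varphi_f+\delta u_+.
\]
Both vanish at $(\omega,e)$ if $(p,0)$ is in a finite component.
If $(p,0)\in\kappa=\kappa(\omega,j)$, then $u_-(T\omega,q)=F_\kappa(\tau_-(q,1))-F_\kappa(1)$, and so
\[
\alpha(\omega,e)=F_\kappa(\tau_-(q,1))-F_\kappa(\tau_-(p,0)).
\]
The vertices $(p,0)$ and $(q,1)$ are adjacent.
Hence $\tau_-(q,1)=1$ if $\tau_-(p,0)=0$, and $\tau_-(q,1)=\tau_-(p,0)$ otherwise.
In all cases we obtain
\[
\alpha(\omega,e)=
\begin{cases}
f(\omega_0,j)&\text{if $(p,0)$ is in the crossing component}\\[-2pt]
&\text{of $[-N,0]$ contained in $\kappa(\omega,j)$,}\\
0&\text{if $(p,0)$ is in no crossing component of $[-N,0]$.}
\end{cases}
\]
Choose $n\ge N$ such that the functions in (N1) depend only on $\omega[-n,n)$.
By (N2), the vertices of level $-n$ in $\kappa(\omega,j)$ are determined by $\omega[-2n,0)$.
By Proposition~\ref{prop:local}(b), so is the crossing component of $[-N,0]$ in $\kappa(\omega,j)$.
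Therefore $\alpha(\omega,e)$ depends only on $e$ and $\omega[-2n,1)$.

In the same way, $\beta(\omega,e)$ is $f(\omega_0,j)$ if $(q,1)$ is in the crossing component of $[1,N+1]$ contained in $\kappa(\omega,j)$, and is $0$ if $(q,1)$ is in no crossing component of $[1,N+1]$.
So it depends only on $e$ and $\omega[0,2n+1)$.

Now apply Proposition~\ref{prop:split}(i) at each vertex $p$.
It gives $u_--u_+=h_--h_+$, where each $h_-(\cdot,p)$ is a past function and each $h_+(\cdot,p)$ is a future function.
Consequently
\[
\alpha-\delta h_-=\beta-\delta h_+.
\]
For a fixed edge $e$ and some $m$, the left side depends only on $\omega[-m,1)$ and the right side only on $\omega[0,m+1)$.
By Proposition~\ref{prop:split}(iii), their common value is a constant $g(e)$.
Since $g=\varphi_f+\delta(u_--h_-)$, the function $g$ realizes $f$.

\medskip\noindent\emph{Step 2: if a coboundary realizes $f$, then $f$ is a coboundary.}
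In this case $\varphi_f=\delta u$ for some potential $u$.
On a two-sided component $\kappa=\kappa(\omega,j)$, the function $(p,i)\mapsto u(T^i\omega,p)-F_\kappa(i)$ agrees at the two ends of each edge, and so it is constant.
We may therefore define $U(\omega,j)$ as the common value of $u(\omega,p)$ for $(p,0)\in\kappa$.
This function is local by (N1), and
\begin{equation}\label{eq:U}
U(\omega,j)=U(T^i\omega,j_i)-F_\kappa(i)\qquad(i\in\Z).
\end{equation}
With $i$ large and positive, this shows that $U(\cdot,j)$ is a future function.
With $i$ large and negative, it shows that it is a past function.
By Proposition~\ref{prop:split}(ii), $U$ is a function on the vertices of $\C$.
For $i=1$, Equation~\eqref{eq:U} reads $f(a,j)=U(t(a),j\pi_a)-U(s(a),j)$.
Thus $f$ is a coboundary.
\end{proof}

\section{Finite index bases}\label{sec:main}

We now prove the main result and derive its consequences.
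Unless stated otherwise, $S$ is a specular set on an alphabet with $k$ letters.

\subsection{The Finite Index Basis Theorem for sets of words}

\begin{theorem}[Finite Index Basis Theorem for sets of words]\label{thm:main}
Let $S$ be a specular set on $k$ letters, and let $X\subset S$ be a finite symmetric set of nonempty words, of degree $d\ge1$ in $S$.
Then the index of $\langle X\rangle$ is finite and divides $d$, and
\[
\Card(X)\ge d(k-2)+2.
\]
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Card(X)=d(k-2)+2$.
\item[\rm(ii)] $X$ is free.
\item[\rm(iii)] $X$ is a monoidal basis of a subgroup of index $d$.
\end{enumerate}
\end{theorem}

We begin with the index, for which symmetry is not needed at first.
Let $X\subset S$ have degree $d\ge1$ and set $H=\langle X\rangle$.
For $\omega\in\Omega$, define $g_i=g_i(\omega)\in G$ by $g_0=1$ and $g_{i+1}=g_i\omega_i$.
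The coset $g_iH$ is the same for all positions $i$ in a component of $\G_X(\omega)$.
For a left coset $C$ of $H$, let $\nu_\omega(C)$ be the number of two-sided components with coset $C$.

\begin{proposition}\label{prop:index}
The function $\nu_\omega$ depends only on the type of the position $0$ in $\omega$.
Denoting its two values by $\nu_0$ and $\nu_1$, the sum $\nu_0+\nu_1$ is constant on $G/H$.
The index of $H$ is finite and divides $2d$.
It divides $d$ if $X$ is symmetric.
\end{proposition}
\begin{proof}
Give to a vertex $(p,i)$ of $\Gamma_X(\omega)$ the coset $g_iyH$, where $y$ is the label of the rest of the petal after $p$, and $y=\varepsilon$ if $p$ is a base vertex.
Adjacent vertices receive the same coset.
Hence $\nu_\omega$ can be computed from the crossing components of $[-N,0]$, and also from those of $[0,N]$.
The first assertion follows by Proposition~\ref{prop:split}(ii).

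We have $\nu_{T\omega}(C)=\nu_\omega(\omega_0C)$, so $\nu_{t(a)}(C)=\nu_{s(a)}(aC)$ for every letter $a$.
Applying this to $a^{-1}$ and using (S1), we also get $\nu_{1-t(a)}(C)=\nu_{1-s(a)}(aC)$.
Thus $\nu_0+\nu_1$ is invariant under $G$, and hence constant.
The sum of its values is $2d$, so the index is finite and divides $2d$.

Assume that $X$ is symmetric, and define $\omega'\in\Omega$ by $\omega'_i=(\omega_{-1-i})^{-1}$.
The map $i\mapsto-i$ is an isomorphism from $\G_X(\omega)$ onto $\G_X(\omega')$, and $g_i(\omega')=g_{-i}(\omega)$.
By (S1), the position $0$ has opposite types in $\omega$ and $\omega'$.
Hence $\nu_0=\nu_1$, and the index divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the index of $H=\langle X\rangle$.
It divides $d$ by Proposition~\ref{prop:index}.
Choose a numbering of $\Gamma_X$, and let $\C$ be its covering graph.

By (S1), for a vertex $v$ of $\C$ and a letter $a$, exactly one of two cases occurs: an edge labeled $a$ leaves $v$, or an edge labeled $a^{-1}$ enters $v$.
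This edge is unique, and we denote its other end by $v\cdot a$.
Then $(v\cdot a)\cdot a^{-1}=v$.
So $G$ acts on the $2d$ vertices of $\C$, compatibly with its action on types.

Let $K$ be a normal subgroup of finite index of $G$ which is contained in $H$ and acts trivially on these vertices.
Set $Q=G/K$ and $m=\Card(Q)$.
For a labeled graph $\Delta$, let $Q\times\Delta$ be the labeled graph with an edge $(z,p)\to(za,q)$ labeled $a$ for each $z\in Q$ and each edge $p\to q$ of $\Delta$ labeled $a$.

The graph $(Q\times\Gamma_X)(\omega)$ is a disjoint union of $m$ copies of $\Gamma_X(\omega)$.
The copy of index $z$ consists of the vertices $((zg_i,p),i)$.
Thus $Q\times\Gamma_X$ has degree $md$.
It has a numbering by $Q\times J$ with the permutations $(z,j)\mapsto(za,j\pi_a)$, whose covering graph is $Q\times\C$.
We compute the two ranks.

The components of $Q\times\C$ are the orbits of $G$ on its $2dm$ vertices.
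Each orbit has $m$ elements, so
\[
\rk(Q\times\C)=md(k-2)+2d.
\]

Next, let $(z,i)$ be a base vertex of $Q\times\Gamma_X$ and let $x\in X$.
It is joined to $(zx,i\cdot x)$ by a petal labeled $x$ if $i=s(x)$.
Otherwise $i=t(x^{-1})$, and it is joined to the same vertex by a petal labeled $x^{-1}\in X$, read backwards.
So the components of $Q\times\Gamma_X$ correspond to the orbits of $H$ on $Q\times\{0,1\}$.
Each orbit has $\Card(H/K)=m/n$ elements, whence
\[
\rk(Q\times\Gamma_X)=m(\Card(X)-2)+2n.
\]

The Rank Theorem now gives
\[
m\bigl(\Card(X)-d(k-2)-2\bigr)\ge2(d-n)\ge0.
\]
This proves the inequality.
If (i) holds, it also gives $n=d$, and (iii) follows by (S2).
Clearly (iii) implies (ii).
If (ii) holds, then $\Card(X)=n(k-2)+2\le d(k-2)+2$ by (S2), which gives (i).
\end{proof}

Since recurrence was not assumed, the case of free groups is an immediate consequence.

\begin{corollary}\label{cor:tree}
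Let $S$ be a tree set of characteristic $1$ on $k$ letters, and let $X\subset S$ be a finite set of nonempty words of degree $d\ge1$ in $S$.
Then $\Card(X)\ge d(k-1)+1$.
Equality holds if and only if $X$ is a basis of a subgroup of the free group, and this subgroup then has index $d$.
\end{corollary}
\begin{proof}
The set $S\cup S^{-1}$ is specular on $2k$ letters.
The set $X\cup X^{-1}$ has degree $d$ in it and has $2\Card(X)$ elements.
It is free if and only if $X$ is a basis of $\langle X\rangle$.
\end{proof}

By Proposition~\ref{prop:prefix}, this applies to prefix codes and to suffix codes with the degree defined by disjoint factorizations.

\begin{example}
Let $S$ be the Fibonacci set.
The set $\{a,aba\}$ of Example~\ref{ex:fibo} is a case of equality which is neither prefix nor suffix.

Consider now the prefix code
\[
X=\{baa,\ babaa,\ aabab,\ aabaabab\},
\]
formed of the right return words to $aa$ and to $bab$.
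The ends of the occurrences of $aa$ and of $bab$ give two disjoint factorizations, so $d\ge2$.
On the other hand $X$ generates the whole free group, so it is not a basis and $d+1<4$.
Thus $X$ has degree $2$ and generates a subgroup of index $1$.
\end{example}

\subsection{Bifix codes}

In view of Example~\ref{ex:bifix}, the next statement contains the Finite Index Basis Theorem of~\cite[Theorem~8.1]{Spec}.
The count in its proof is the one used for the Cardinality Theorem in~\cite{DP}.

\begin{corollary}\label{cor:bifix}
Let $S$ be a specular set, recurrent or not, let $X\subset S$ be a finite symmetric bifix code and let $d\ge1$.
Then $X$ has degree $d$ if and only if it is a monoidal basis of a subgroup of index $d$.
In this case $X$ is $S$-maximal.
\end{corollary}
\begin{proof}
The direct implication follows from (S3) and Theorem~\ref{thm:main}.

Conversely, let $X$ be a monoidal basis of a subgroup $H$ of index $d$.
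Let $P$ be the set of words of $S$ without a prefix in $X$.
If $p$ and $yp$ are in $P$ and $Hyp=Hp$, then $y\in X^*$ by (S3), so $y=\varepsilon$.
Hence each word of $S$ has at most $d$ suffixes in $P$.

Let $r(w)$ be the number of right extensions of $w$.
Set $\rho(w)=r(w)-1$ for $w\ne\varepsilon$, and $\rho(\varepsilon)=k-2$.
Counting the edges of $\E(w)$ gives $\rho(w)=\sum_{aw\in S}\rho(aw)$, and $\rho\ge0$.
Therefore, for every $l$,
\[
\sum_{p\in P,\ |p|\le l}\rho(p)\le d\sum_{w\in S\cap A^l}\rho(w)=d(k-2).
\]
Consider the rooted tree whose internal nodes are the words of $P$ of length at most $l$, the children of a node being its right extensions in $S$.
It has $2+\sum\rho(p)\le d(k-2)+2=\Card(X)$ leaves.
For large $l$, its leaves are the words of $X$ and the words of $P$ of length $l+1$.
So $P$ is finite.
Every long word of $S$ thus has a prefix in $X$, and by symmetry a suffix in $X$.
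In particular $X$ is $S$-maximal.

It follows that $\G_X(\omega)$ is a disjoint union of factorizations.
Their number is the number of edges passing over any given letter of $\omega$.
It is therefore a past function and a future function, and depends only on the type of the position $0$.
The map $\omega\mapsto\omega'$ used for Proposition~\ref{prop:index} shows that it is the same for both types.
So $X$ has a positive degree, which is $d$ by Theorem~\ref{thm:main}.
\end{proof}

An example in~\cite[Section~8.1]{Spec} shows that the index of a nonsymmetric maximal bifix code can differ from its degree.
In fact it always does.

\begin{corollary}
Let $S$ be a recurrent specular set and let $X$ be a finite $S$-maximal bifix code of $S$-degree $d$.
The index of $\langle X\rangle$ is a proper divisor of $2d$.
It is equal to $d$ if and only if $X$ is symmetric.
\end{corollary}
\begin{proof}
Let $n$ be the index of $H=\langle X\rangle$.
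By Example~\ref{ex:bifix}, the position $0$ always lies in a two-sided component, so $\nu_0(H),\nu_1(H)\ge1$.
By Proposition~\ref{prop:index}, $2d/n=\nu_0(H)+\nu_1(H)\ge2$.

If $n=d$, then $\nu_0(H)=\nu_1(H)=1$.
So every position $i>0$ with $g_i\in H$ belongs to the factorization through $0$, that is, $H\cap S\subset X^*$.
For $x\in X$ we can then write $x^{-1}=x_1\cdots x_m$ with $x_i\in X$, and each $x_i^{-1}$ is in $X^*$.
Since $x=x_m^{-1}\cdots x_1^{-1}$ and $X$ is a code, $m=1$.
Thus $X$ is symmetric.
The converse is Corollary~\ref{cor:bifix}.
\end{proof}

\subsection{Return words}

In this subsection $S$ is a recurrent specular set on $k\ge3$ letters, and $w\in S$ is nonempty.

The First Return Theorem~\cite[Theorem~6.15]{Spec} is an instance of Theorem~\ref{thm:main} in degree $2$.
Indeed, let $R$ be the set of right return words to $w$ and let $X=R\cup R^{-1}$.
The ends of the occurrences of $w$ form a factorization over $X$, and so do the beginnings of the occurrences of $w^{-1}$.
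By (S1), these positions have opposite types.
The words of $X$ are even, so the two factorizations lie in distinct components and $d\ge2$.
By (S4), $\Card(X)\le2(k-2)+2$.
Hence $d=2$, the sets $R$ and $R^{-1}$ are disjoint, and $R$ is a basis of a subgroup of index $2$, which must be the even subgroup.

Mixed return words give an instance in degree $1$.
Assume that $w\ne w^{-1}$, and let $u$ be a complete return word to $\{w,w^{-1}\}$.
Multiply $u$ in $G$ by $w^{-1}$ on the left if $u$ begins with $w$, and by $w$ on the right if $u$ ends with $w^{-1}$.
We call the result a \emph{mixed return word} to $w$.
When $w$ and $w^{-1}$ do not overlap, this is the definition of~\cite{Spec}.
The following removes that restriction from~\cite[Theorem~6.17]{Spec}.

\begin{corollary}
If $w\ne w^{-1}$, the set $X$ of mixed return words to $w$ is a monoidal basis of $G$.
\end{corollary}
\begin{proof}
In $\omega\in\Omega$, mark the end of each occurrence of $w$ and the beginning of each occurrence of $w^{-1}$.
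Two consecutive occurrences of words of $\{w,w^{-1}\}$ form a complete return word.
If their marks are $i$ and $j$, the associated mixed return word is $g_i^{-1}g_j$.
We have $i\ne j$ because $ww^{-1}\notin S$.
So this word is $\omega[i,j)$ or the inverse of $\omega[j,i)$, and it is a nonempty word of $S$.

Inverse complete return words give inverse mixed return words, so $X$ is symmetric.
Thus $i$ and $j$ are adjacent in $\G_X(\omega)$, in whichever order they come.
All the marks lie in one two-sided component, and $d\ge1$.
By (S4), $\Card(X)\le(k-2)+2$, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\section{Disjoint factorizations}\label{sec:counter}

In this section we show that Proposition~\ref{prop:prefix} does not extend to all codes, and that Corollary~\ref{cor:tree} is false if the degree is replaced by the number of disjoint factorizations.
Passing to $S\cup S^{-1}$ and $X\cup X^{-1}$ gives the same conclusion for Theorem~\ref{thm:main}.

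\begin{theorem}\label{thm:counter}
For each $r\ge2$, there is a uniformly recurrent tree set $S$ of characteristic $1$ on $k=5r-3$ letters, and a code $X\subset S$ with $9r-5$ elements, such that for every $\omega\in\Omega$ the maximal number of pairwise disjoint factorizations over $X$ is $2$.
The code $X$ is not a basis of $\langle X\rangle$.
\end{theorem}

One has $\Card(X)=2(k-1)+1-(r-2)$.
Thus the equality case fails for $r=2$, and the inequality fails for $r\ge3$, by an arbitrarily large amount.

\subsection{The tree set}

Let $R$ be a set of $r$ letters, two of which are called $x$ and $y$.
Set
\[
U=\{xb,\ bx\mid b\in R\},\qquad W=U\cup\{xxb,\ xbx,\ bxx\mid b\in R\}.
\]
These sets have $2r-1$ and $5r-3$ elements.
For $w\in W$, let $w'\in U$ and $w''\in U$ be its prefix and its suffix of length $2$.

Take a new letter $c$, and new letters $\lambda_u,\mu_u$ for $u\in U\setminus\{xx\}$.
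Set $\lambda_{xx}=\mu_{xx}=\varepsilon$.
The new letters and $R$ form an alphabet $B$ with $5r-3$ letters.
Let $A$ be obtained from $B$ by replacing $y$ by a new letter $a$.
Viewing $W$ as an alphabet, define morphisms $\psi\colon W^*\to B^*$ and $\sigma\colon B^*\to A^*$ by
\[
\psi(w)=c\,\lambda_{w'}\,w\,\mu_{w''},\qquad\sigma(y)=axx,\qquad\sigma(b)=ab\quad(b\ne y).
\]
Let $S_0$ be a Sturmian set on the alphabet $W$, that is, the set of factors of a strict episturmian word.
Let $S_1$ be the set of factors of $\psi(S_0)$, and $S$ the set of factors of $\sigma(S_1)$.
These three sets are uniformly recurrent.

\begin{proposition}\label{prop:tree}
The set $S$ is a tree set of characteristic $1$.
\end{proposition}
\begin{proof}
We use the description of extension graphs under a morphism which is standard in this context (see~\cite{GLL}).
Consider a morphism $\phi(b)=c\,w_b$, where the words $w_b$ are distinct and do not contain $c$.
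A factor of the image which contains $c$ is uniquely of the form $p\,\phi(v)\,c\,q$, with no $c$ in $p$ or $q$.
Its extension graph is obtained from $\E(v)$ in two steps.
First keep only the edges $(b_1,b_2)$ such that $p$ is a suffix of $w_{b_1}$ and $q$ is a prefix of $w_{b_2}$, with their ends.
Then identify the left vertices having the same letter before $p$ in $cw_{b_1}$, and the right vertices having the same letter after $q$ in $w_{b_2}c$.

Call \emph{double star} a tree with an edge which meets all the other edges.
The two steps turn a double star into a double star, provided that some edge is kept.
In a double star, any two vertices on the same side have a common neighbor.
The extension graphs of $S_0$ are double stars, since they are trees and $S_0$ has only one left-special word and one right-special word of each length.

We first examine $S_1$.
By the above, the graph of a word containing $c$ is a double star.
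So is the graph of any other word containing a letter $\lambda_u$ or $\mu_u$, since $\lambda_u$ is always preceded by $c$ and $\mu_u$ is always followed by $c$.
There remain the words on $R$.
Let $L_u=\lambda_u$ and $M_u=\mu_u$ for $u\ne xx$, and let $L_{xx}=M_{xx}=c$.
A word of length $3$ has a single extension.
The edges for the shorter words are the following.
\[
\begin{array}{l|l}
\text{word}&\text{edges}\\\hline
u\in U&(L_u,M_u);\quad(L_u,b)\text{ if }ub\in W;\quad(b,M_u)\text{ if }bu\in W\\
b\in R\setminus\{x\}&(x,x),\ (x,M_{xb}),\ (L_{bx},x)\\
x&(x,b),\ (b,x),\ (L_{xb},b),\ (b,M_{bx})\text{ for }b\in R\\
\varepsilon&(b_1,b_2),\ (L_u,b_1),\ (b_2,M_u)\text{ for }u=b_1b_2\in U;\\
&(c,\lambda_u),\ (\mu_u,c)\text{ for }u\in U\setminus\{xx\}
\end{array}
\]
The first two graphs are double stars.
The last two are obtained from the double star with edges $(x,b)$ and $(b,x)$ by successively attaching leaves.
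So all extension graphs of $S_1$ are trees, and they have the following property:
\begin{quote}
$(*)$ if $x$ and $y$ are both vertices on the same side, they have a common neighbor.
\end{quote}

We now pass to $S$, applying the description above to $\sigma$, with $a$ in the role of $c$.
On each side, the first step keeps all the vertices, or those among $x$ and $y$, or a single vertex.
By $(*)$, the edges at these vertices form a subtree.
The edges which are kept form the intersection of two subtrees, hence a tree, in which $(*)$ still holds.
The only possible identifications are those of $x$ with $y$.
Identifying two vertices with a common neighbor turns a tree into a tree.
Thus the words containing $a$ have trees as extension graphs.

The words of $S$ without $a$ are $\varepsilon$, the letters other than $a$, and $xx$.
The graph $\E(\varepsilon)$ has the edges $(a,b)$ and $(b,a)$ for $b\ne a$, and $(x,x)$.
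The graph $\E(x)$ has the edges $(a,a)$, $(a,x)$ and $(x,a)$.
The other graphs have one edge.
All of them are trees.
\end{proof}

\subsection{The code}

Let $\Pi$ be the set of pairs $(w_1'',w_2')$ such that $w_1w_2$ is a word of length $2$ of $S_0$.
It is the edge set of a double star obtained by identifications from the extension graph of $\varepsilon$ in $S_0$.
This double star has $2\Card(U)$ vertices, so $\Card(\Pi)=4r-3$.

For $u,v\in U$, define words $\bar u$ and $z_{u,v}$ by
\[
a\bar u=\sigma(u)a,\qquad az_{u,v}=\sigma(\mu_uc\lambda_v).
\]
Set $X=Y\cup X_1\cup X_2$, where
\begin{gather*}
Y=\{\sigma(b)a\mid b\in R\cup\{\varepsilon\}\},\\
X_1=\{\bar u\,z_{u,v}\mid(u,v)\in\Pi\},\qquad X_2=\{z_{u,v}\,\sigma(v)\mid(u,v)\in\Pi\}.
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The set $X$ has $r+1+2(4r-3)=9r-5$ elements.

Each $\omega\in\Omega$ is a concatenation of words $\sigma(w_i)a$ with $w_i\in W$, separated by the words $z_{w_i'',w_{i+1}'}$.
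Writing $w\in W$ as $w=b_1w''=w'b_2$ with $b_1,b_2\in R\cup\{\varepsilon\}$, we have
\[
\sigma(w)a=\bigl(\sigma(b_1)a\bigr)\,\overline{w''}=\sigma(w')\,\bigl(\sigma(b_2)a\bigr).
\]
The first equality gives a factorization of $\omega$ over $Y\cup X_1$, and the second one a factorization over $Y\cup X_2$.
Every word of $X$ occurs in one of them, so $X\subset S$.
In the factor $\sigma(w)a$, the first has its positions at distances $0$ and $|\sigma(b_1)|+1$ from the beginning, and the second at distances $|\sigma(w')|$ and $|\sigma(w)|+1$.
These four numbers are strictly increasing, and the words $z_{u,v}$ are nonempty.
So the two factorizations are disjoint.

Consider an occurrence of $c$ in a finite or infinite product of words of $X$.
It belongs to a factor of the product taken from $X_1\cup X_2$.
In the words of $X$, the letters $\mu_u$ and $\lambda_v$ occur only inside $\mu_uac$ and $ca\lambda_v$.
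Hence the letters around $c$ determine the pair $(u,v)$, and only two choices remain for this factor.
In particular, $\omega$ does not have three pairwise disjoint factorizations.

Let us show that $X$ is a code.
Call \emph{block} a maximal run of letters different from $a$.
Each word of $Y\setminus\{a\}$ is a block with one $a$ on each side.
So $Y$ is a code, and in a word of $Y^*$ consecutive blocks are separated by at least two letters $a$.
Now take a word of $X^*$ containing $c$.
Its first $c$ determines an occurrence of some $z_{u,v}$.
The prefix before this occurrence is in $Y^*\bar u$ if the factor containing $c$ is in $X_1$, and in $Y^*$ if it is in $X_2$.
These cases exclude each other, since $\bar u$ has two blocks separated by a single $a$.
So this factor and all the previous ones are determined, and we conclude by induction on the length.

Finally, $a$, $axa$ and $axxa$ are in $X$, and $axxa=(axa)a^{-1}a^{-1}(axa)$.
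Thus $X$ is not a basis of $\langle X\rangle$.
\end{proof}

By Corollary~\ref{cor:tree}, these codes have degree $1$: their two factorizations lie in the same component of $\G_X(\omega)$.
We do not determine the least cardinality of a code with a given number of disjoint factorizations in a tree set on $k$ letters.

\begin{thebibliography}{99}

\bibitem{ACG}
J.~Almeida, A.~Costa, H.~Goulet-Ouellet,
Profinite approach to S-adic shift spaces II: Invertible directive sequences,
arXiv:2611.04737.

\bibitem{ACKP}
J.~Almeida, A.~Costa, R.~Kyriakoglou, D.~Perrin,
On the group of a rational maximal bifix code,
arXiv:1811.03185.

\bibitem{Sturm}
J.~Berstel, C.~De Felice, D.~Perrin, C.~Reutenauer, G.~Rindone,
Bifix codes and Sturmian words,
J. Algebra 369 (2012) 146--202.

\bibitem{BPR}
J.~Berstel, D.~Perrin, C.~Reutenauer,
Codes and Automata,
Cambridge University Press, 2010.

\bibitem{BCE}
V.~Berth\'e, P.~Cecchi-Bernales, B.~Espinoza,
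Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries,
arXiv:2602.04833.

\bibitem{Spec}
V.~Berth\'e, C.~De Felice, V.~Delecroix, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone,
Specular sets,
Theoret. Comput. Sci. 684 (2017) 3--28; arXiv:1505.00707.

\bibitem{Acyclic}
V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone,
Acyclic, connected and tree sets,
Monatsh. Math. 176 (2015) 521--550.

\bibitem{FIB}
V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone,
The finite index basis property,
J. Pure Appl. Algebra 219 (2015) 2521--2537.

\bibitem{DP}
F.~Dolce, D.~Perrin,
Neutral and tree sets of arbitrary characteristic,
Theoret. Comput. Sci. 658 (2017) 159--174.

\bibitem{GGLS}
F.~Gheeraert, H.~Goulet-Ouellet, J.~Leroy, P.~Stas,
Algebraic characterization of dendricity,
arXiv:2406.15075.

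\bibitem{GLL}
F.~Gheeraert, M.~Lejeune, J.~Leroy,
$\mathcal S$-adic characterization of minimal ternary dendric shifts,
arXiv:2102.10092.

\bibitem{GO}
H.~Goulet-Ouellet,
Suffix-connected languages,
arXiv:2106.00452.

\bibitem{Perrin}
D.~Perrin,
Codes and automata in minimal sets,
in: Combinatorics on Words (WORDS 2015), Lecture Notes in Comput. Sci. 9304, Springer, 2015.

\bibitem{PR}
D.~Perrin, G.~Rindone,
On syntactic groups,
Bull. Belg. Math. Soc. Simon Stevin 10 (2003) 749--759.

\bibitem{PRyz}
D.~Perrin, A.~Ryzhikov,
The degree of a finite set of words,
arXiv:2106.14471.

\end{thebibliography}

\end{document}
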